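\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\begin{center}
{\LARGE Asymptotic behavior of all non-negative\\[1ex]
integrable solutions to the critical\\[1ex]
viscous Hamilton-Jacobi equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\begin{abstract}
We determine the large time behavior of every non-negative integrable solution to $\partial_t u-\Delta u+|\nabla u|^q=0$ in $(0,\infty)\times\RR^N$ when $q=(N+2)/(N+1)$. Up to a relative error which tends to zero in every Lebesgue norm, $u(t)$ is given by the minimizer of an explicit convex functional involving only the initial condition and the linear heat flow. We deduce a necessary and sufficient condition for the asymptotics found by Gallay and Lauren\c{c}ot for data in weighted $L^2$ spaces, and we compute the new regimes produced by logarithmic tails.
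\end{abstract}

\section{Introduction}

Non-negative integrable solutions to the viscous Hamilton-Jacobi equation
\begin{equation}\label{vhj}
\partial_t u-\Delta u+|\nabla u|^q=0\quad\text{in }(0,\infty)\times\RR^N,\qquad u(0)=u_0,
\end{equation}
lose mass through the absorption term, and they eventually lose all of it exactly when $q\le q_\star=(N+2)/(N+1)$, see \cite{BK99,BL99}. If $q>q_\star$, they approach a multiple of the heat kernel
$$
g(t,x)=t^{-N/2}G(x/\sqrt t),\qquad G(\xi)=(4\pi)^{-N/2}e^{-|\xi|^2/4},
$$
however slowly the integrable function $u_0$ decays. If $1<q<q_\star$, rapidly decaying data lead instead to the very singular solution. Both results can be found in \cite{BKL04}.

This paper deals with the critical exponent. From now on we set
$$
q=\frac{N+2}{N+1},\quad p=\frac{q}{q-1}=N+2,\quad \kappa=\|\nabla G\|_q^q,\quad \gamma=\frac{\kappa}{N+1},\quad M_\star=\gamma^{-(N+1)},
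$$
where $\|\cdot\|_r$ is the norm of $L^r(\RR^N)$. By constructing a center manifold, Gallay and Lauren\c{c}ot \cite{GL07} proved that, for all $r\in[1,\infty]$,
\begin{equation}\label{GL}
\lim_{t\to\infty}t^{\frac N2(1-\frac1r)}(\ln t)^{N+1}\Bigl\|u(t)-\frac{M_\star}{(\ln t)^{N+1}}\,g(t)\Bigr\|_r=0,
\end{equation}
provided $u_0\ge0$, $u_0\not\equiv0$, and $(1+|x|^m)u_0\in L^2(\RR^N)$ for some $m>N/2$. The weight supplies the spectral gap on which their method rests. For data which are merely integrable they observed that $\liminf(\ln t)^{N+1}\|u(t)\|_1\ge M_\star$. To our knowledge these are still the best results for (\ref{vhj}); later work on critical gradient absorption, such as \cite{IL15}, concerns nonlinear diffusion.

Our aim is to remove every assumption on $u_0\ge0$ other than integrability. By a \emph{solution} we mean a non-negative function $u\in\mathcal C([0,\infty);L^1(\RR^N))$ with $u(0)=u_0$ which solves the equation classically for $t>0$ and is bounded on $[s,\infty)\times\RR^N$ for each $s>0$. Such a solution exists for every non-negative $u_0\in L^1(\RR^N)$ \cite{BSW02}. The uniqueness theorem of \cite{BD13} for $L^1$ data stops short of the critical exponent, so we work with an arbitrary solution.

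In this generality no single rate or profile can be expected, and both are selected by a variational problem. Let $\cP$ be the set of probability densities on $\RR^N$. For non-negative $\nu,f\in L^1(\RR^N)$ and $t>0$, define
\begin{equation}\label{defR}
\cR_t(\nu;f)=\int_{\RR^N}\nu^qf^{1-q}\dd x+\frac{E_t(\nu)}{N+1},\qquad E_t(\nu)=\int_0^t\|\nabla e^{s\Delta}\nu\|_q^q\dd s,
\end{equation}
where $\nu^qf^{1-q}$ is $0$ if $\nu=0$ and $+\infty$ if $f=0<\nu$. If $f\not\equiv0$, this functional has a unique minimizer $\nu_t^f$ in $\cP$ (Lemma~\ref{lmin}), and we put
$$
M(t;f)=\cR_t(\nu_t^f;f)^{-(N+1)}.
$$
We omit $f$ from the notation when $f=u_0$. The main result is the following.

\begin{theo}\label{th1}
Let $u_0\in L^1(\RR^N)$ be non-negative and not identically zero, and let $u$ be a solution to (\ref{vhj}). Then $M(t)\to0$ as $t\to\infty$ and, for all $t>0$ and $x\in\RR^N$,
\begin{equation}\label{main}
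\bigl|u(t,x)-M(t)\,e^{t\Delta}\nu_t(x)\bigr|\le C\,M(t)^{1+\theta}\,t^{-N/2}\int_{\RR^N}e^{-|x-y|/\sqrt t}\,\nu_t(y)\dd y,
\end{equation}
where $\theta=1/(8(N+1)^2)$ and $C$ depends only on $N$ and on an upper bound for $\|u_0\|_1$. Moreover, for all $r\in[1,\infty]$,
\begin{equation}\label{mainr}
\|u(t)-M(t)\,e^{t\Delta}\nu_t\|_r\le C\,M(t)^\theta\,\|M(t)\,e^{t\Delta}\nu_t\|_r .
\end{equation}
In particular, $\|u(t)\|_1/M(t)\to1$ as $t\to\infty$.
\end{theo}

For a fixed $\nu$ of finite energy, $\cR_t(\nu)$ grows like $\gamma\ln t$, which accounts for the constant and the logarithm in (\ref{GL}). Thus (\ref{GL}) should hold precisely when nothing is gained by moving part of $\nu$ far away. To make this quantitative, let $B_R=\{|x|\le R\}$ and
$$
\Lambda(R)=\inf\{\cR_1(\nu)\,|\,\nu\in\cP,\ \nu=0\text{ in }B_R\}\in(0,\infty].
$$

\begin{theo}\label{th2}
Under the assumptions of Theorem~\ref{th1}, the following statements are equivalent:
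\begin{enumerate}
\item[{\bf (a)}] (\ref{GL}) holds for all $r\in[1,\infty]$;
\item[{\bf (b)}] (\ref{GL}) holds for some $r\in[1,\infty]$;
\item[{\bf (c)}] $(\ln t)^{N+1}\|u(t)\|_1\to M_\star$ as $t\to\infty$;
\item[{\bf (d)}] $\Lambda(R)/\ln R\to\infty$ as $R\to\infty$.
\end{enumerate}
They are satisfied whenever
\begin{equation}\label{tail}
\lim_{R\to\infty}(\ln R)^{N+1}\int_{|x|>R}u_0\dd x=0 .
\end{equation}
If $u_0(\ln(2+u_0))^{N+1}$ is integrable, for instance if $u_0\in L^r(\RR^N)$ for some $r>1$, they are equivalent to (\ref{tail}).
\end{theo}

For the data of \cite{GL07}, the integral in (\ref{tail}) is $O(R^{N/2-m})$. Without some local assumption (\ref{tail}) is not necessary, see Remark~\ref{spikes}. The next result shows what happens at and beyond the threshold.

\begin{theo}\label{th3}
Let $u_0\ge0$ be bounded and satisfy $u_0(x)\sim a|x|^{-N}(\ln|x|^2)^{-\beta}$ as $|x|\to\infty$, with $a>0$ and $\beta>1$. Let $b=a|\mathbb S^{N-1}|/2$, let $M_b$ be the positive root of $\kappa M_b^q=(N+1)M_b+b$, and set
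$$
\ell(\tau)=\begin{cases}M_\star\,\tau^{-(N+1)}&\text{if }\beta>N+2,\\ M_b\,\tau^{-(N+1)}&\text{if }\beta=N+2,\\ (b/\kappa)^{1/q}\,\tau^{-\beta/q}&\text{if }\beta<N+2.\end{cases}
$$
Then, as $t\to\infty$,
$$
t^{N/2}\Bigl\|\frac{u(t)}{\ell(\ln t)}-g(t)\Bigr\|_\infty\to0\quad\text{and}\quad\|u(t)\|_1\sim\ell(\ln t)+\frac{b}{\beta-1}(\ln t)^{1-\beta}.
$$
\end{theo}

For the heat equation with power absorption, the influence of algebraic tails was classified by Herraiz \cite{He99}.

\begin{rem}
We do not claim that the exponent $\theta$ is optimal. The sign condition is used throughout, and negative solutions can behave quite differently \cite{BKL04}.
\end{rem}

The functional (\ref{defR}) is a continuous analogue of the energy in Thomson's principle for the nonlinear resistance of a tree. The idea that such resistances govern concave recursions is taken from Pemantle and Peres \cite{PP10}. For the heat equation with power absorption, capacitary estimates which are sharp up to multiplicative constants were obtained by Marcus and V\'eron \cite{MV13}. The feature exploited here is that, at the critical exponent, the constants tend to one as $M(t)\to0$. We bound $u$ from above by testing the equation with a power of the potential dual to $\nu_t$, a type of test function which goes back to Baras and Pierre \cite{BP84}. We bound it from below by a relative entropy computation. The two bounds match, and an inequality of Csisz\'ar-Kullback type then identifies the profile.

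Section~\ref{smin} collects what we need about the equation and the minimization problem. The two bounds are established in Section~\ref{sbounds}, and the three theorems are proved in Section~\ref{sltb}. Integrals without a specified domain are taken over $\RR^N$.

\section{The minimization problem}\label{smin}

We first recall some facts from \cite{BL99,BSW02,GGK03}. For a non-negative initial condition in $L^1\cap L^\infty$, the solution is unique and bounded, and the comparison principle holds. Since constants can be added to solutions, the flow is non-expansive in $L^\infty$. Moreover
\begin{equation}\label{basic}
u(t)\le e^{(t-s)\Delta}u(s)\quad(0\le s<t),\qquad \|u(t)\|_1+\int_0^t\|\nabla u(s)\|_q^q\dd s=\|u(0)\|_1,
\end{equation}
and the gradient estimate of Benachour and Lauren\c{c}ot \cite[Theorem~1]{BL99} reads
\begin{equation}\label{BL}
|\nabla u(t,x)|^q\le\frac{u(t,x)}{(q-1)t}\,.
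\end{equation}
We will often use the relations $q-1=1/(N+1)$, $2-q=N(q-1)$ and $q(p-1)=p$.

\begin{lem}\label{len}
Let $H(h)=\int_0^1s^{-q/2}\|e^{s\Delta}h\|_q^q\dd s$. For $h\in L^1(\RR^N)$,
\begin{equation}\label{hardy}
E_1(h)\le C\,H(h),\qquad H(h)\le C\,(E_1(h)+\|h\|_1^q).
\end{equation}
If $\nu\in\cP$, $F(\sigma)=\int_{|x|\le e^{\sigma/2}}\nu$, and $0<s<t$, then
\begin{gather}
E_t(\nu)\le E_s(\nu)+\kappa\ln(t/s),\qquad E_s(\nu)\le Cs^{1-q/2}\|\nu\|_q^q,\label{Elog}\\
E_t(\nu)\ge\kappa\int_{-\infty}^{\ln t}F^q\dd\sigma-C,\label{Elow}\\
E_t(\nu)^{1/q}\le\Bigl(\kappa\int_{-\infty}^{\ln t}F^q\dd\sigma\Bigr)^{1/q}+C\Bigl(\int\nu^q|x|^{2-q}\Bigr)^{1/q}.\label{Eup}
\end{gather}
The constants depend only on $N$.
\end{lem}

\pf The smoothing estimate $\|\nabla e^{s\Delta}h\|_q\le Cs^{-1/2}\|e^{s\Delta/2}h\|_q$ and the identity $\|\nabla g(s)\|_q^q=\kappa/s$ give (\ref{Elog}) and the first half of (\ref{hardy}). Next,
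$$
\|e^{s\Delta}h\|_q\le\|e^\Delta h\|_q+\int_s^1\|\Delta e^{\sigma\Delta}h\|_q\dd\sigma\le C\|h\|_1+C\int_s^1\sigma^{-1/2}\|\nabla e^{\sigma\Delta/2}h\|_q\dd\sigma .
$$
The second half of (\ref{hardy}) follows from Hardy's inequality $\int_0^1s^{-q/2}(\int_s^1k)^q\dd s\le C\int_0^1s^{q/2}k^q\dd s$, valid for $k\ge0$ because $q<2$.

The field $V=\kappa^{-1/p}|\nabla G|^{q-2}\nabla G$ has norm one in $L^p$. The function $k(y)=\int V(\xi)\cdot\nabla G(\xi-y)\dd\xi$ is Lipschitz continuous, decays rapidly, and satisfies $k(0)=\kappa^{1/q}$. By duality,
$$
s^{1/q}\|\nabla e^{s\Delta}\nu\|_q\ge\int k\Bigl(\frac{y}{\sqrt s}\Bigr)\nu(y)\dd y\ge\kappa^{1/q}F(\ln s)-C\int\min\Bigl(\frac{|y|}{\sqrt s},\frac{\sqrt s}{|y|}\Bigr)\nu(y)\dd y .
$$
The last term has a bounded integral with respect to $\mathrm ds/s$ on $(0,\infty)$. Since $0\le F\le1$ and $(X-Y)_+^q\ge X^q-qX^{q-1}Y$ for $X,Y\ge0$, we obtain (\ref{Elow}). Finally, splitting $\nu$ at $|x|=\sqrt s$ gives
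$$
s^{1/q}\|\nabla e^{s\Delta}\nu\|_q\le\kappa^{1/q}F(\ln s)+Cs^{1/q-1/2}\|\nu\one_{\{|x|>\sqrt s\}}\|_q ,
$$
and (\ref{Eup}) follows by taking the norm in $L^q((0,t),\mathrm ds/s)$. \qed

\medskip
For $\nu\in\cP$ and any measurable set $S$, H\"older's inequality and (\ref{hardy}) give
\begin{equation}\label{restr}
\int_S\nu\le\cR_t(\nu;f)^{1/q}\Bigl(\int_Sf\Bigr)^{1/p},\qquad\cR_1(\nu\one_S;f)\le C\,(\cR_1(\nu;f)+1).
\end{equation}
In particular $M(t;f)\le\|f\|_1$. Note also that $\cR_t(\nu;f)=\cR_1(\nu_\lambda;f_\lambda)$, where $\lambda=\sqrt t$ and $f_\lambda=\lambda^Nf(\lambda\,\cdot)$, and that (\ref{vhj}) is invariant under the corresponding scaling $u\mapsto\lambda^Nu(\lambda^2t,\lambda x)$. It therefore suffices to study $t=1$.

\begin{lem}\label{lmin}
If $f\in L^1(\RR^N)$ is non-negative and $f\not\equiv0$, then $\cR_1(\cdot\,;f)$ has a unique minimizer in $\cP$, and the minimum is finite. If $0\le f_n\to f$ in $L^1$, then $M(1;f_n)\to M(1;f)$ and $\nu_1^{f_n}\rightharpoonup\nu_1^f$ weakly in $L^1$.
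\end{lem}

\pf By (\ref{Elog}), the functional is finite at a multiple of $\min(f,1)$. It is jointly convex in $(\nu,f)$ and, by Fatou's lemma, strongly lower semicontinuous on pairs of non-negative $L^1$ functions. Hence it is weakly lower semicontinuous. If $f_n\to f$ in $L^1$ and $\cR_1(\nu_n;f_n)$ is bounded, then (\ref{restr}) shows that $(\nu_n)\subset\cP$ is tight and uniformly integrable, so a subsequence converges weakly to an element of $\cP$. Taking $f_n=f$ gives existence, and uniqueness follows from strict convexity.

For the last assertion it now suffices to show that $\limsup\min_\cP\cR_1(\cdot\,;f_n)\le\cR_1(\nu;f)$, where $\nu=\nu_1^f$. The functions $\tilde\nu_n=\nu\min(1,f_n/f)\le\nu$ converge to $\nu$ in $L^1$ and satisfy $\tilde\nu_n^qf_n^{1-q}\le\nu^qf^{1-q}$. As $H(\nu)<\infty$ by (\ref{hardy}), dominated convergence gives $E_1(\nu-\tilde\nu_n)\le CH(\nu-\tilde\nu_n)\to0$. We conclude by using $\tilde\nu_n/\|\tilde\nu_n\|_1$ as a competitor. \qed

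\section{Upper and lower bounds}\label{sbounds}

In this section $f\in L^1\cap L^\infty$ is non-negative, $0<\|f\|_1\le m_0$, and $u$ is the solution with initial condition $f$. The constants $C$ depend only on $N$ and $m_0$, and not on $\|f\|_\infty$. We write
$$
M=M(1;f)\le m_0,\qquad h=M\nu_1^f,\qquad w(s)=e^{s\Delta}h,\qquad A=|\nabla w|^{q-2}\nabla w .
$$
Thus $|A|^p=|\nabla w|^q$, and $A\in L^p(Q)$ with $Q=(0,1)\times\RR^N$. The dual potential is
$$
\psi(s)=1+(q-1)\int_s^1\operatorname{div}e^{(\sigma-s)\Delta}A(\sigma)\dd\sigma ,
$$
so that
\begin{equation}\label{eqpsi}
\partial_s\psi+\Delta\psi=-(q-1)\operatorname{div}A,\qquad\psi(1)=1 .
\end{equation}
Since $f$ is bounded and $\int h^qf^{1-q}<\infty$, we have $h\in L^q$. Hence $\|A(s)\|_\infty=O(s^{-\frac1{2(N+1)}-\frac N{2(N+2)}})$. This exponent is larger than $-1/2$, so $\psi$ is bounded and continuous on $\overline Q$.

To localize the estimates, let $\omega$ be either the constant $1$ or a function $e^{-|x-x_0|}$ with $x_0\in\RR^N$, and let $\zeta(s)=e^{(1-s)\Delta}\omega$. Then $|\nabla\zeta|\le\zeta$ and $C^{-1}\omega\le\zeta\le C\omega$ in $Q$. We set
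$$
W=\int w(1)\omega,\qquad B=\int h^qf^{1-q}\zeta(0),\qquad\cE=\iint_Q|\nabla w|^q\zeta ,
$$
and observe that $\int w(s)\zeta(s)=W$ for all $s\in[0,1]$.

\begin{lem}\label{lpsi}
We have $h=f\psi(0)_+^{p-1}$ and
\begin{equation}\label{CZ}
\iint_Q|\nabla\psi|^p\zeta\le C\cE .
\end{equation}
\end{lem}

\pf By homogeneity, $h$ maximizes $J(k)=p\int k-(p-1)\cR_1(k;f)$ among non-negative integrable functions. The one-sided derivative of $J$ at $h$ in a direction $k=f\one_S$ or $k=\pm h\one_S$, with $S$ measurable, equals $p\int k\,(\psi(0)-(h/f)^{q-1})$ and must be non-positive. Hence $\psi(0)\le(h/f)^{q-1}$ where $f>0$, with equality where $h>0$. This is the first claim.

Next, $\nabla\psi=(q-1)\mathcal TA$, where $\mathcal T$ is the singular integral operator with kernel $\nabla^2g(\sigma-s,x-y)\one_{\{\sigma>s\}}$. It is bounded on $L^p(Q)$ by the parabolic Calder\'on-Zygmund theorem \cite[Chapter~IV]{LSU}. The weight $\varpi=\omega^{1/p}$ satisfies $|\varpi(x)-\varpi(y)|\le|x-y|e^{|x-y|}\varpi(y)$, and $|x|e^{|x|}|\nabla^2g(s,x)|$ is integrable over $Q$. Young's inequality thus gives $\|\varpi\mathcal TA-\mathcal T(\varpi A)\|_{L^p(Q)}\le C\|\varpi A\|_{L^p(Q)}$, and (\ref{CZ}) follows. \qed

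\medskip
In particular $h$ and $w$ are bounded, and $h^qf^{1-q}=h\psi(0)=f\psi(0)_+^p$.

Let $\Theta\in\mathcal C^2(\RR)$, and let $(z,\Sigma)$ be either $(w,0)$ or $(u,|\nabla u|^q)$, so that $\partial_sz-\Delta z=-\Sigma$. Then $s\mapsto\int z\Theta(\psi)\zeta$ is absolutely continuous on $[0,1]$, and
\begin{align}
\frac{\mathrm d}{\mathrm ds}\int z\Theta(\psi)\zeta={}&-\int\Sigma\,\Theta(\psi)\zeta+(q-1)\int\Theta'(\psi)\zeta\,A\cdot\nabla z\nonumber\\
&+\int z\Theta'(\psi)\,\bigl(2\nabla\psi+(q-1)A\bigr)\cdot\nabla\zeta\label{ident}\\
&+\int z\Theta''(\psi)\zeta\,\bigl(\nabla\psi+(q-1)A\bigr)\cdot\nabla\psi .\nonumber
\end{align}
Indeed, if $\psi$ and $A$ are replaced by their mollifications in $x$, this follows from (\ref{eqpsi}) and $\partial_s\zeta+\Delta\zeta=0$ by integration by parts. One can pass to the limit in the time-integrated identity because $\psi$ is bounded and continuous, $A,\nabla\psi\in L^p(Q)$, $\nabla z\in L^q(Q)$, and $z\in\mathcal C([0,1];L^1)\cap L^\infty(Q)$.

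\begin{lem}\label{lbal}
We have $\cE\le CW$ and $|B+(q-1)\cE-W|\le CM^{1/p}W$.
\end{lem}

\pf Since $w(s)\le Ms^{-N/2}$ and $N(q-1)<1$, we have $\iint_Qw^q\zeta\le CM^{q-1}W$. We integrate (\ref{ident}) with $z=w$ and $\Theta(\psi)=\psi$, and use (\ref{CZ}) to obtain
$$
|W-B-(q-1)\cE|\le C\iint_Qw\,(|\nabla\psi|+|A|)\,\zeta\le CM^{1/p}W^{1/q}\cE^{1/p}.
$$
As $B\ge0$ and $\cE<\infty$, Young's inequality gives $\cE\le CW$, and the second claim follows. \qed

\medskip
The error terms below are controlled by an inequality of Gagliardo-Nirenberg type.

\begin{lem}\label{lGN}
Let $z,\eta$ be bounded non-negative functions on $\RR^N$ with $z\in L^1$, $\nabla z\in L^q$ and $\nabla\eta\in L^p$. If $\int_{\{\eta>0\}}z\le\mu\le m_0$, then for $\zeta=\zeta(s)$,
$$
\int z^{p/N}\eta^p\zeta\le C\mu^{q/N}\int\bigl(|\nabla z|^q\eta^p+|\nabla\eta|^p+z\eta^p\bigr)\zeta .
$$
\end{lem}

\pf Let $Y$ be the left-hand side, and let $D$, $P$, $X$ be the three integrals on the right. With $\Xi=z^{1+1/N}\eta^p\zeta$, the H\"older and Sobolev inequalities give
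$$
Y=\int_{\{\eta>0\}}z^{1/N}\,\Xi\le\mu^{1/N}\|\Xi\|_{N/(N-1)}\le C\mu^{1/N}\|\nabla\Xi\|_1 ,
$$
where $N/(N-1)=\infty$ if $N=1$. Moreover,
$$
|\nabla\Xi|\le C\Bigl[(z^{1/N}\eta)\,\eta^{p-1}|\nabla z|+(z^{1/N}\eta)^{p-1}|\nabla\eta|+(z^{1/N}\eta)^{p/2}(z\eta^p)^{1/2}\Bigr]\zeta .
$$
Hence $Y\le C\mu^{1/N}(Y^{1/p}D^{1/q}+Y^{1/q}P^{1/p}+Y^{1/2}X^{1/2})$. Since $Y<\infty$, we deduce that $Y\le C(\mu^{q/N}D+\mu^{p/N}P+\mu^{2/N}X)$, and we conclude because $q<2<p$. \qed

\medskip
We now prove the two bounds, with $\alpha=1/(4(N+1))$.

\begin{prop}\label{pup}
$\displaystyle\int u(1)\,\omega\le(1+CM^\alpha)\,W$.
\end{prop}

\pf Let $\delta\in[0,1/2]$ and $\eta=(\psi-\delta)_+$. Suppose that $\int_{\{\eta(s)>0\}}u(s)\le\mu\le m_0$ for all $s\in[0,1]$, and put $\varepsilon=\mu^{(q-1)/2}$. With $\Gamma=|A|+|\nabla\psi|$, consider the functions of $s$
$$
X=\int u\eta^p\zeta,\quad D=\int|\nabla u|^q\eta^p\zeta,\quad P_0=\int|A|^p\zeta,\quad P=\int\Gamma^p\zeta,\quad S=D+P+X .
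$$
Identity (\ref{ident}) with $z=u$ and $\Theta(\psi)=\eta^p$ gives, since $p(q-1)=q$,
$$
X'\le-D+qD^{1/q}P_0^{1/p}+C(I_1+I_2),\qquad I_1=\int u\eta^N\Gamma^2\zeta,\quad I_2=\int u\eta^{N+1}\Gamma\zeta .
$$
By H\"older's inequality and Lemma~\ref{lGN},
$$
I_1\le\Bigl(\int u^{p/N}\eta^p\zeta\Bigr)^{N/p}P^{2/p}\le C\varepsilon^2S^{N/p}P^{2/p},\qquad I_2\le(I_1X)^{1/2},
$$
so that $I_1+I_2\le C\varepsilon S^{1/q}P^{1/p}$. Using $-D+qD^{1/q}\lambda\le(q-1)\lambda^p$ for $\lambda\ge0$, we find
\begin{align*}
X'&\le-D+qD^{1/q}\bigl(P_0^{1/p}+C\varepsilon P^{1/p}\bigr)+C\varepsilon(P+X)\\
&\le(q-1)P_0+C\varepsilon(P+X).
\end{align*}
Now $X(0)\le B$, $\int_0^1P_0=\cE$, and $\int_0^1P\le CW$ by Lemmas~\ref{lpsi} and~\ref{lbal}. Gronwall's lemma and Lemma~\ref{lbal} therefore yield
\begin{equation}\label{gron}
\sup_{s\in[0,1]}\int u\,(\psi-\delta)_+^p\,\zeta\le\bigl(1+C\mu^{(q-1)/2}+CM^{1/p}\bigr)W .
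\end{equation}

We apply (\ref{gron}) twice. The choice $\delta=0$, $\mu=m_0$ is admissible by (\ref{basic}), and bounds the left-hand side by $CW$. As $\psi(1)=1$, this proves the proposition when $M\ge4^{-p}$. With $\omega=1$, it also shows that
$$
\int_{\{\psi(s)>\delta\}}u(s)\le\delta^{-p}\int u(s)\psi(s)_+^p\le C\delta^{-p}M\qquad\text{for all }\delta>0,\ s\in[0,1].
$$
If $M<4^{-p}$, we may thus take $\delta=M^{1/(2p)}$ and $\mu=\min(m_0,CM^{1/2})$ in (\ref{gron}), with any admissible $\omega$. At $s=1$ we obtain $(1-\delta)^p\int u(1)\omega\le(1+CM^\alpha)W$, and $\delta\le M^\alpha$. \qed

\begin{prop}\label{plow}
$\displaystyle\int w(1)^qu(1)^{1-q}\,\omega\le(1+CM^\alpha)\,W$.
\end{prop}

\pf Let $K=M^{-1/2}$, and let $v$ be the solution with initial condition $\min(f,Kh)$. Then $v\le u$ and $v\le Kw$. For $\lambda>0$, the function $U=v+\lambda$ also solves the equation. With $\phi=w/U>0$ and $Z=w^qU^{1-q}$, a direct computation gives
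$$
\partial_sZ-\Delta Z=(q-1)|\phi\nabla U|^q-q(q-1)U\phi^{q-2}|\nabla\phi|^2 .
$$
Let $\varepsilon\in(0,1/2]$. Since $\phi\nabla U=\nabla w-U\nabla\phi$, convexity and Young's inequality with exponents $2/q$ and $2/(2-q)$ show that
\begin{align*}
|\phi\nabla U|^q&\le(1-\varepsilon)^{1-q}|\nabla w|^q+\varepsilon^{1-q}U^q|\nabla\phi|^q\\
&\le(1+C\varepsilon)|\nabla w|^q+U\phi^{q-2}|\nabla\phi|^2+\varepsilon^{-2/N}U^{q/N}w^q .
\end{align*}
Consequently,
$$
\partial_sZ-\Delta Z\le(q-1)(1+C\varepsilon)|\nabla w|^q+\varepsilon^{-2/N}U^{q/N}w^q .
$$
The function $Z$ belongs to $\mathcal C([0,1];L^1)$ and satisfies $Z(0)\le h^qf^{1-q}+K^{1-q}h$. We integrate against $\zeta$ and let $\lambda\to0$. As $v^{q/N}w^q\le K^{q/N}w^{p/N}$, we get
$$
\int w(1)^qu(1)^{1-q}\omega\le B+K^{1-q}W+(q-1)(1+C\varepsilon)\cE+\varepsilon^{-2/N}K^{q/N}\iint_Qw^{p/N}\zeta .
$$
By Lemma~\ref{lGN} with $\eta=1$ and $\mu=M$, the last integral is at most $CM^{q/N}(\cE+W)$. In view of Lemma~\ref{lbal}, the right-hand side is therefore bounded by
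$$
\bigl(1+CM^{1/p}+M^{2\alpha}+C\varepsilon+C\varepsilon^{-2/N}M^{q/(2N)}\bigr)W .
$$
For $\varepsilon=\frac12(M/m_0)^{2\alpha}$, each of the last two terms in the bracket is at most $CM^{2\alpha}$. \qed

\section{Large time behavior}\label{sltb}

\noindent\textbf{Proof of Theorem~\ref{th1}:} By scaling, we may take $t=1$ in (\ref{main}) and (\ref{mainr}). Assume first that $f=u_0$ is bounded, and keep the notation of Section~\ref{sbounds}. Let $\omega_0(x)=e^{-|x|}$ and $\omega=\omega_0(\cdot-x_0)$, so that $W=W(x_0)=(\omega_0*w(1))(x_0)$. This quantity is comparable to $(\omega_0*h)(x_0)$.

The function $\phi\mapsto(p-1)\phi^q+1-p\phi$ is strictly convex, has a non-degenerate zero minimum at $\phi=1$, and grows superlinearly. It is therefore bounded below on $[0,\infty)$ by $C^{-1}(\phi-1)^2/(1+\phi)$. At time $1$, Propositions~\ref{pup} and~\ref{plow} thus give
$$
\int\frac{(u-w)^2}{u+w}\,\omega\le C\int\bigl((p-1)w^qu^{1-q}+u-pw\bigr)\omega\le CM^\alpha W .
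$$
By the Cauchy-Schwarz inequality and Proposition~\ref{pup},
\begin{equation}\label{locL1}
\int|u(1)-w(1)|\,\omega\le CM^{\alpha/2}W .
\end{equation}

To make this estimate pointwise we bound the gradients. For $s\in[1/2,1]$ we have $|\nabla u|^q\le Cu$ by (\ref{BL}), so that $e^{\Delta/2}u(1/2)\le Cu(1)$. Duhamel's formula, (\ref{basic}), and the bound $|\nabla g(s)|\le Cs^{-1/2}g(2s)$ give
\begin{align*}
|\nabla u(1)|&\le Cg(1)*u(1/2)+C\int_{1/2}^1(1-s)^{-1/2}\,g(3/2-s)*u(1/2)\dd s\\
&\le C\omega_0*u(1/2)\le C\omega_0*u(1).
\end{align*}
By Proposition~\ref{pup}, $|\nabla u(1,x)|\le CW(x)$. Clearly $|\nabla w(1,x)|\le CW(x)$ as well, and $W(x)\le eW(x_0)$ if $|x-x_0|\le1$. Averaging over the ball of radius $R\le1$ centered at $x_0$ and using (\ref{locL1}), we obtain
$$
|u(1,x_0)-w(1,x_0)|\le C\bigl(R^{-N}M^{\alpha/2}+R\bigr)W(x_0).
$$
The choice $R=(M/m_0)^\theta$, with $\theta=\alpha/(2(N+1))$, gives (\ref{main}).

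For a general $u_0$, we apply this result to $u(\cdot+s)$, whose initial condition $u(s)$ is bounded and has mass at most $\|u_0\|_1$. Since $u(s)\to u_0$ in $L^1$ as $s\to0$, Lemma~\ref{lmin} allows us to pass to the limit in (\ref{main}). Estimate (\ref{mainr}) follows, because $\omega_0*\nu_1\le C\omega_0*e^\Delta\nu_1$ and $\omega_0\in L^1$.

Finally, $M$ is non-increasing. If it did not tend to zero, $\cR_t(\nu_t)$ would be bounded, and (\ref{restr}) would provide $R$ such that $\int_{B_R}\nu_t\ge1/2$ for all $t$. Then $E_t(\nu_t)\to\infty$ by (\ref{Elow}), a contradiction. \qed

\medskip
If $0\le f\le u_0$ and $f\not\equiv0$, the solution with bounded initial condition $\min(f,u(s))$ lies below $u(\cdot+s)$. The same limiting argument therefore shows that
\begin{equation}\label{below}
u(t)\ge M(t;f)\bigl(e^{t\Delta}\nu_t^f-CM(t;f)^\theta t^{-N/2}\bigr).
\end{equation}
We will also use the elementary bound
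\begin{equation}\label{conc}
t^{\frac N2(1-\frac1r)}\|e^{t\Delta}\nu-g(t)\|_r\le C\Bigl(\frac{R}{\sqrt t}+\int_{|x|>R}\nu\Bigr),\qquad\nu\in\cP,\quad R>0 .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem~\ref{th2}:} Fix a compactly supported $\nu^0\in\cP$ with $\cR_1(\nu^0)<\infty$. By (\ref{Elog}),
\begin{equation}\label{Rup}
\cR_t(\nu_t)\le\cR_t(\nu^0)\le\gamma\ln t+\cR_1(\nu^0),\qquad t\ge1 .
\end{equation}

Assume (d). Let $\varepsilon\in(0,1/2)$, $R=t^\varepsilon$, and $\lambda=\int_{|x|>R}\nu_t$. If $\lambda>0$, then (\ref{restr}) and (\ref{Rup}) give
$$
\lambda^q\Lambda(R)\le\cR_1(\nu_t\one_{\{|x|>R\}})=O(\ln t).
$$
Hence $\lambda\to0$ as $t\to\infty$. By (\ref{Elow}), $\cR_t(\nu_t)\ge\gamma(1-\lambda)^q(1-2\varepsilon)\ln t-C$. Since $\varepsilon$ is arbitrary, this and (\ref{Rup}) show that $M(t)\sim M_\star(\ln t)^{-(N+1)}$. Now (a) follows from (\ref{mainr}) and (\ref{conc}). Obviously (a) implies (b) and (c).

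Assume that (d) fails. There are then $K>0$, arbitrarily large $R$, and $\nu^1\in\cP$ vanishing in $B_R$ such that $\cR_1(\nu^1)\le K\ln R$. One of the annuli $\{R^{2^j}<|x|\le R^{2^{j+1}}\}$, $j\ge0$, carries a mass at least $(1-2^{-1/q})2^{-j/q}$. We restrict $\nu^1$ to this annulus, normalize it, and rename $R^{2^j}$ as $R$. By (\ref{restr}), after enlarging $K$ by a fixed factor, we may thus assume in addition that $\nu^1$ is supported in $B_{R^2}$.

Fix $\lambda\in(0,1)$ so small that $\gamma':=(1-\lambda)^q\gamma+\lambda^q(K+\gamma)<\gamma$, and let $\nu=(1-\lambda)\nu^0+\lambda\nu^1$. For large $R$, the supports of $\nu^0$ and $\nu^1$ are disjoint. The norm of $\nabla e^{s\Delta}\nu^0$ in $L^q((0,R)\times B_{R/2}^c)$ and that of $\nabla e^{s\Delta}\nu^1$ in $L^q((0,R)\times B_{R/2})$ are both bounded by the norm of $\nabla g$ in $L^q((0,R)\times B_{R/4}^c)$, which tends to zero. Applying Minkowski's inequality in each of the two regions, and then (\ref{Elog}), we get
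$$
\cR_R(\nu)\le(1-\lambda)^q\cR_R(\nu^0)+\lambda^q\cR_R(\nu^1)+o(\ln R)\le(\gamma'+o(1))\ln R .
$$
Let $t=R^5$ and $f=u_0\one_{B_{R^2}}$. By (\ref{Elog}) again, $\cR_t(\nu;f)=\cR_t(\nu)\le(\gamma'+4\gamma+o(1))\ln R$. There is thus $c>0$ such that, for the large values of $R$ under consideration,
$$
(M_\star+c)(\ln t)^{-(N+1)}\le M(t;f)\le M(t).
$$
Since $\nu_t^f$ is supported in $B_{R^2}$ and $R^2=o(\sqrt t)$, it follows from (\ref{below}), (\ref{conc}) and $u\ge0$ that
$$
(\ln t)^{N+1}t^{N/2}u(t,\sqrt t\,\xi)\ge(M_\star+c)\,G(\xi)-o(1),
$$
uniformly in $\xi$, along a sequence $t\to\infty$. Integration over a large fixed ball in $\xi$ shows that neither (b) nor (c) can hold.

It remains to discuss (\ref{tail}). By (\ref{restr}), $\Lambda(R)\ge(\int_{|x|>R}u_0)^{1-q}$, so (\ref{tail}) implies (d). Conversely, let $R\ge2$, $f_R=\min(u_0,R)\one_{\{|x|>R\}}$, and $T_R=\int f_R$. If $T_R\ge1/R$, then $\nu=f_R/T_R$ is bounded by $R^2$, and (\ref{Elog}) with $s=R^{-4/N}$ gives $E_1(\nu)\le C\ln R$. In that case $\Lambda(R)\le T_R^{1-q}+C\ln R$. Therefore (d) implies $T_R=o((\ln R)^{-(N+1)})$. If $u_0(\ln(2+u_0))^{N+1}\in L^1$, we also have $\int_{\{u_0>R\}}u_0=o((\ln R)^{-(N+1)})$, and (\ref{tail}) follows. \qed

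\begin{rem}\label{spikes}
Property (\ref{GL}) is compatible with arbitrarily heavy tails. Let $u_0\not\equiv0$ be any non-negative integrable function supported in the union of the balls $S_k$ of radius $e^{-k}$ centered at $(k,0,\dots,0)$, $k\ge1$. Suppose that $\nu\in\cP$ vanishes in $B_R$ and $\cR_1(\nu)<\infty$, and set $\lambda_k=\int_{S_k}\nu$. For $s\ge e^{-2k}$ we have $s^{-q/2}\|e^{s\Delta}(\nu\one_{S_k})\|_q^q\ge c\lambda_k^q/s$. By H\"older's inequality, for large $R$,
$$
H(\nu)\ge\sum_kH(\nu\one_{S_k})\ge c\sum_kk\lambda_k^q\ge c\Bigl(\sum_{k\ge R-1}k^{-(N+1)}\Bigr)^{1-q}\ge c'R^{N/(N+1)} .
$$
In view of (\ref{hardy}), condition (d) holds.
\end{rem}

\noindent\textbf{Proof of Theorem~\ref{th3}:} Here the constants may depend on $u_0$. Let $\rho(\sigma)$ be the derivative of $\sigma\mapsto\int_{|x|\le e^{\sigma/2}}u_0$, so that $\rho(\sigma)\sim b\sigma^{-\beta}$. Fix $\sigma_0$ large, and let $y>0$ solve
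$$
y'=\rho-\kappa y^q\quad\text{on }(\sigma_0,\infty),\qquad y(\sigma_0)=\int_{|x|\le e^{\sigma_0/2}}u_0 .
$$
We first check that $y\sim\ell$. With $n=\min(N+1,\beta/q)$, the function $z=\sigma^ny$ satisfies
$$
\sigma^{n(q-1)}z'=n\sigma^{n(q-1)-1}z-\kappa z^q+\sigma^{nq}\rho .
$$
It is bounded above, because $n(q-1)\le1$ and $q>1$. It is bounded away from zero, because $\rho\ge0$ forces $y\ge c\sigma^{-(N+1)}$. In the three cases of the theorem, the right-hand side converges locally uniformly in $z$ to $(N+1)z-\kappa z^q$, $(N+1)z-\kappa z^q+b$, and $b-\kappa z^q$, respectively. Each of these functions changes sign once on $(0,\infty)$, from positive to negative. As $\int^\infty\sigma^{-n(q-1)}\dd\sigma=\infty$, $z$ converges to the corresponding root, which means that $y\sim\ell$. In particular $\sigma^{-\beta}=o(y(\sigma))$.

Let $\tau=\ln t>\sigma_0$, let $f$ be either $u_0$ or $u_0\one_{B_{\sqrt t}}$, and let $T=\int_{|x|>\sqrt t}f$. We claim that
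\begin{equation}\label{ode}
M(t;f)\sim y(\tau)+T\qquad\text{as }t\to\infty .
\end{equation}
Let $\nu\in\cP$, and let $F$ be as in Lemma~\ref{len}. On $(\sigma_0,\tau)$, Young's inequality gives
$$
(F^qy^{1-q})'=q\Bigl(\frac Fy\Bigr)^{q-1}F'-(q-1)\Bigl(\frac Fy\Bigr)^q\rho+\gamma F^q\le(F')^q\rho^{1-q}+\gamma F^q .
$$
We integrate, and apply H\"older's inequality on the ball $\{|x|\le e^{\sigma_0/2}\}$, on each intermediate sphere, and on $\{|x|>\sqrt t\}$. This yields
\begin{equation}\label{oned}
\int\nu^qf^{1-q}+\gamma\int_{\sigma_0}^\tau F^q\dd\sigma\ge F(\tau)^qy(\tau)^{1-q}+(1-F(\tau))^qT^{1-q}\ge(y(\tau)+T)^{1-q}.
\end{equation}
By (\ref{Elow}), $\cR_t(\nu;f)\ge(y(\tau)+T)^{1-q}-C$.

Conversely, let $\sigma(x)$ be the point of $[\sigma_0,\tau]$ closest to $\ln|x|^2$, and take
$$
\nu(x)=\phi(\sigma(x))f(x),\qquad\phi(\sigma)=\frac1{y(\tau)+T}\exp\Bigl(-\kappa\int_\sigma^\tau y^{q-1}\Bigr).
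$$
Then $F=\phi y$ on $[\sigma_0,\tau]$, $\nu\in\cP$, and equality holds throughout (\ref{oned}). From $\phi\le1/y$ we get $\nu\le C\min(1,|x|^{-N})$. Hence $\int_{-\infty}^{\sigma_0}F^q$ and $\int\nu^q|x|^{2-q}=\int\nu\,(|x|^N\nu)^{q-1}$ are bounded uniformly in $t$. As $y(\tau)+T\to0$, estimate (\ref{Eup}) gives $\cR_t(\nu;f)\le(1+o(1))(y(\tau)+T)^{1-q}$. This proves (\ref{ode}).

For $f=u_0$ we have $T\sim b\tau^{1-\beta}/(\beta-1)$, and the behavior of $\|u(t)\|_1$ follows from (\ref{ode}) and Theorem~\ref{th1}. Now let $f=u_0\one_{B_{\sqrt t}}$, so that $M(t;f)\sim\ell(\tau)$, and let $v$ be the solution with initial condition $f$. Then
$$
\|u(t)-v(t)\|_\infty\le\|u_0-f\|_\infty\le Ct^{-N/2}\tau^{-\beta}=o(t^{-N/2}\ell(\tau)).
$$
For each $\varepsilon\in(0,1)$, (\ref{restr}) gives
$$
\int_{|x|>\varepsilon\sqrt t}\nu_t^f\le\bigl(C(\varepsilon)\,\tau^{-\beta}/M(t;f)\bigr)^{1/p}\to0 .
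$$
Thus $t^{N/2}\|e^{t\Delta}\nu_t^f-g(t)\|_\infty\to0$ by (\ref{conc}). Since the constant in Theorem~\ref{th1} is the same for all $f\le u_0$, we conclude that $\|v(t)-\ell(\tau)g(t)\|_\infty=o(t^{-N/2}\ell(\tau))$, which completes the proof. \qed

\end{document}
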